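\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\cH}{\mathcal H}
\newcommand{\hH}{\hat{\mathcal H}}
\newcommand{\cR}{\mathcal R}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\sS}{\mathsf S}
\newcommand{\Mod}{\text{-}\mathrm{Mod}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title[Hall algebras of arbitrary quivers]{On cohomological and K-theoretical Hall algebras of arbitrary quivers}
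\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the K-theoretical Hall algebra $\cR$ of any quiver is isomorphic, over $\ZZ$, to a Zhang twist of the cohomological Hall algebra $\cH$ with the total Chern classes inverted. This strengthens a theorem of Lunts, \v{S}penko and Van den Bergh, who embedded $\cR$ in a twist of the rational completion of $\cH$ for symmetric quivers. The isomorphism descends to semistable representations and gives a ring isomorphism $K_0(\cM)\simeq H^\bullet(\cM,\ZZ)$ for fine quiver moduli. In the presence of a torus action we determine when a comparison of this type exists. For every quiver with potential we construct a homomorphism to the extended cohomological Hall algebra, and we show by an example that a Zhang twist is no longer enough.
\end{abstract}
\maketitle

\section{Introduction}
Let $Q$ be any finite quiver, $I$ its vertex set, and $a_{ij}$ the number of arrows $i\to j$. For $\gamma\in\ZZ^I_{\geq0}$ the representations of dimension $\gamma$ form a stack $M_\gamma/G_\gamma$, where $M_\gamma$ is an affine space and $G_\gamma=\prod_i\GL(\gamma^i,\CC)$. It carries tautological bundles $V_i$, $i\in I$. We compare the cohomological Hall algebra (CoHA) of Kontsevich and Soibelman \cite{KS}, taken with integer coefficients, and the K-theoretical Hall algebra (KHA) of P\u{a}durariu \cite{Pa1,Pa2}:
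$$\cH=\bigoplus_\gamma H^\bullet_{G_\gamma}(M_\gamma,\ZZ),\qquad \cR=\bigoplus_\gamma K_0^{G_\gamma}(M_\gamma).$$

When $Q$ is symmetric, Lunts, \v{S}penko and Van den Bergh \cite{LSV} proved that a multiple of the Chern character embeds $\cR$ in a Zhang twist of the rational completion $\hH_\QQ$. K\"ung and \v{S}penko \cite{KuS} explained the multiplier by a square root of the Todd class and extended the homomorphism to symmetric quivers with potential. Symmetry is essential in both arguments.

We remove the symmetry assumption, the denominators and the completion. Let $\cH^+$ be obtained from $\cH$ by inverting the total Chern classes $c(V_i)$ in every degree $\gamma$. Instead of the Chern character we use the map which sends a K-theoretic Chern root $z$ of $V_i$ to $1+x$, where $x$ is the corresponding cohomological Chern root.

\begin{theorem}\label{intro main}(Theorems \ref{main}, \ref{semistable})
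For every quiver $Q$ there is a group homomorphism $\sigma:\ZZ^I\to\Aut(\cH^+)$ such that $z\mapsto1+x$ is an isomorphism of $\ZZ^I_{\geq0}$-graded rings
$$\cR\xrightarrow{\ \sim\ }(\cH^+)^\sigma .$$
The same holds for the Hall algebras of semistable representations of a fixed slope, for any stability condition.
\end{theorem}

\begin{remark}
For symmetric $Q$ the embedding of \cite{LSV} is this isomorphism followed by an automorphism of $\hH_\QQ$ (Proposition \ref{recover}). Once the substitution is chosen, the first assertion of Theorem \ref{intro main} is a short computation. The substitution itself is known from the ``exceptional isomorphisms'' between K-rings and Chow rings of permutohedral and wonderful varieties \cite{BEST,LLPP}. We are not aware of an earlier use of it to compare these Hall algebras.
\end{remark}

Next we ask how far a comparison by a Zhang twist can go. Let a torus $T$ rescale the arrows. We call the action \emph{inner} if it comes from rescaling the spaces at the vertices, and \emph{symmetric} if the weights of the arrows $i\to j$ are opposite to those of the arrows $j\to i$.

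\begin{theorem}(Theorem \ref{torus}, Proposition \ref{rigid})
Let $Q$ be connected. A homomorphism of substitution type (Definition \ref{subst}) from the $T$-equivariant KHA to a Zhang twist of the completed $T$-equivariant CoHA exists if and only if the action is inner or symmetric.

If $Q$ has arrows but no loops or oriented $2$-cycles, then any graded homomorphism which is nonzero in the degree of each vertex is given in these degrees by fractional linear substitutions, and it exists only for inner actions.
\end{theorem}

In particular one cannot prove Theorem \ref{intro main} with a multiple of the Chern character. For quivers with potential the target has to be enlarged by the operators of multiplication by tautological classes.

\begin{theorem}(Theorems \ref{potential}, \ref{counter})
For every quiver with potential $(Q,W)$ and every torus action preserving $W$ there is an algebra homomorphism from the KHA to the completed extended CoHA with the same kernel as the Chern character. There is a quiver with potential whose KHA has no graded homomorphism with this kernel, or a smaller one, to any Zhang twist of the completed CoHA.
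\end{theorem}

Finally, Theorem \ref{intro main} has the following consequences. The statements about locally finite modules and framed moduli were obtained in \cite{LSV} for symmetric quivers over $\QQ$.

\begin{proposition}(Corollary \ref{modules}, Propositions \ref{fine}, \ref{framed})
For every quiver the categories of locally finite graded modules over $\cR$ and over $\cH$ are equivalent. The equivalence takes the K-theory of framed moduli spaces to their integral cohomology. If $\gamma$ is indivisible and all semistable representations of dimension $\gamma$ are stable, then their moduli space $\cM$ satisfies $K_0(\cM)\simeq H^\bullet(\cM,\ZZ)$ as rings.
\end{proposition}

\section{Review of CoHA and KHA over the integers}

We denote by $(e_i)_{i\in I}$ the standard basis of $\ZZ^I$ and by
$$\chi(\tau,\gamma)=\sum_{i,j\in I}(\delta_{ij}-a_{ij})\tau^i\gamma^j$$
the Euler form. For $\gamma=\gamma_1+\gamma_2$ let $M_{\gamma_1,\gamma_2}/G_{\gamma_1,\gamma_2}$ be the stack of exact sequences $0\to V'\to V\to V''\to0$ with $\dim V'=\gamma_1$ and $\dim V''=\gamma_2$. It comes with maps
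\begin{equation}\label{corr}
M_{\gamma_1}/G_{\gamma_1}\times M_{\gamma_2}/G_{\gamma_2}\xleftarrow{\ p\ }M_{\gamma_1,\gamma_2}/G_{\gamma_1,\gamma_2}\xrightarrow{\ \pi\ }M_\gamma/G_\gamma ,
\end{equation}
where $p$ is smooth and $\pi$ is proper. In both $\cH$ and $\cR$ the Hall product is $f_1\cdot f_2=\pi_*p^*(f_1\boxtimes f_2)$. Each $\cH_\gamma$ and $\cR_\gamma$ is also a commutative ring under the cup or tensor product, which we write by juxtaposition.

Let $x_{i,\alpha}$ and $z_{i,\alpha}$, $1\leq\alpha\leq\gamma^i$, be the Chern roots of $V_i$ in cohomology and K-theory, and put $S_\gamma=\prod_iS_{\gamma^i}$. Then
$$\cH_\gamma=\ZZ[x_{i,\alpha}]^{S_\gamma},\qquad\cR_\gamma=\ZZ[z_{i,\alpha},z_{i,\alpha}^{-1}]^{S_\gamma}.$$

\begin{theorem}\label{shuffle}\cite{KS,Pa1}
The Hall products of elements of degrees $\gamma_1$ and $\gamma_2$ in $\cH$ and $\cR$ are
$$\sum f_1(x')f_2(x'')k_{\gamma_1,\gamma_2}(x',x''),\qquad\sum f_1(z')f_2(z'')L_{\gamma_1,\gamma_2}(z',z'')$$
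respectively. The sums run over $S_\gamma/(S_{\gamma_1}\times S_{\gamma_2})$, and
$$k_{\gamma_1,\gamma_2}=\prod_{i,j\in I}\prod_{\alpha=1}^{\gamma_1^i}\prod_{\beta=1}^{\gamma_2^j}(x''_{j,\beta}-x'_{i,\alpha})^{a_{ij}-\delta_{ij}},\qquad
L_{\gamma_1,\gamma_2}=\prod_{i,j\in I}\prod_{\alpha=1}^{\gamma_1^i}\prod_{\beta=1}^{\gamma_2^j}\Bigl(1-\frac{z'_{i,\alpha}}{z''_{j,\beta}}\Bigr)^{a_{ij}-\delta_{ij}}.$$
\end{theorem}

The first formula is usually stated over $\QQ$. It holds over $\ZZ$ because $\cH$ has no torsion. It also defines the product on the completions $\hH=\bigoplus_\gamma\ZZ[[x_{i,\alpha}]]^{S_\gamma}$ and $\hH_\QQ=\bigoplus_\gamma\QQ[[x_{i,\alpha}]]^{S_\gamma}$.

\section{Twists of $\hH$ by total Chern classes}

\subsection{Zhang twists}\label{zhang}
Let $A$ be a $\ZZ^I$-graded algebra. A \emph{twisting system} \cite{Zh} is a family of degree preserving linear bijections $\sigma_\tau:A\to A$, $\tau\in\ZZ^I$, such that $\sigma_\tau(a\cdot\sigma_\gamma(b))=\sigma_\tau(a)\cdot\sigma_{\tau+\gamma}(b)$ for $a\in A_\gamma$. We normalize it by $\sigma_0=\mathrm{id}$ and $\sigma_\tau(1)=1$. The \emph{Zhang twist} $A^\sigma$ is $A$ with the product
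$$a\bullet b=a\cdot\sigma_\gamma(b),\qquad a\in A_\gamma .$$
Every group homomorphism $\ZZ^I\to\Aut(A)$ to the group of graded algebra automorphisms is a twisting system.

Such a homomorphism $\rho$ also has a left twist ${}^\rho A$, with product $a\circ b=\rho_\tau(a)\cdot b$ for $b\in A_\tau$. The same formula, with $b$ in a module, defines an equivalence $A\Mod\simeq{}^\rho A\Mod$ of categories of graded left modules (\cite[Theorem 3.1]{Zh}, \cite[\S4]{LSV}). Left and two-sided twists give no new algebras. Indeed, if $\rho$ and $\sigma$ are commuting homomorphisms, then $a\mapsto\rho_{-\deg a}(a)$ identifies the product $\rho_{\deg b}(a)\cdot\sigma_{\deg a}(b)$ with that of $A^{\rho^{-1}\sigma}$.

\subsection{Two localizations of $\cH$}
The total Chern classes of $V_i$ and of its dual are
$$c_i^\pm=\prod_\alpha(1\pm x_{i,\alpha})\in\cH_\gamma .$$
They are invertible in $\hH_\gamma$. Put $c^\pm=\prod_ic_i^\pm$ and
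$$\cH^\pm=\bigoplus_\gamma\cH_\gamma[1/c^\pm]\subset\hH .$$

\begin{lemma}\label{chern}
Multiplication by $c_i^\pm$ is an automorphism of the Hall algebra $\hH$. The subspace $\cH^\pm$ is a subalgebra, which this automorphism maps onto itself.
\end{lemma}

\begin{proof}
The function $c_i^\pm(x')c_i^\pm(x'')=c_i^\pm(x',x'')$ is $S_\gamma$-invariant, so it can be taken out of the sum in Theorem \ref{shuffle}. This proves the first claim. It follows that
\begin{equation}\label{loc}
\bigl((c^\pm)^{-n}f_1\bigr)\cdot\bigl((c^\pm)^{-n}f_2\bigr)=(c^\pm)^{-n}(f_1\cdot f_2),
\end{equation}
which proves the second.
\end{proof}

We therefore have group homomorphisms $\sigma:\ZZ^I\to\Aut(\cH^+)$ and $\rho:\ZZ^I\to\Aut(\cH^-)$, defined on $\hH$ as well, given by
\begin{equation}\label{sigma}
\sigma_\tau(f)=f\prod_{j\in I}(c_j^+)^{\chi(\tau,e_j)},\qquad\rho_\tau(f)=f\prod_{i\in I}(c_i^-)^{\chi(e_i,\tau)}.
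\end{equation}

\section{Relation between $\cR$ and the twists of $\cH^\pm$ for an arbitrary quiver}

Define $h^\pm:\cR_\gamma\to\hH_\gamma$ by the substitutions
$$h^+:z_{i,\alpha}\mapsto1+x_{i,\alpha},\qquad h^-:z_{i,\alpha}\mapsto(1-x_{i,\alpha})^{-1}.$$

\begin{theorem}\label{main}
For every quiver $Q$ these maps are isomorphisms of graded rings
$$h^+:\cR\xrightarrow{\sim}(\cH^+)^\sigma,\qquad h^-:\cR\xrightarrow{\sim}{}^\rho(\cH^-).$$
In each degree they take the tensor product to the cup product. In particular $\cR$ embeds in $\hH^\sigma$ and in ${}^\rho\hH$ with dense image.
\end{theorem}

\begin{proof}
The ring $\cR_\gamma$ is obtained from $\ZZ[z_{i,\alpha}]^{S_\gamma}$ by inverting $\prod z_{i,\alpha}$. The map $h^+$ is a ring isomorphism from $\ZZ[z_{i,\alpha}]^{S_\gamma}$ to $\cH_\gamma$ and sends this element to $c^+$. Hence it is a ring isomorphism $\cR_\gamma\to\cH^+_\gamma$. The same argument with the variables $z_{i,\alpha}^{-1}$ applies to $h^-$.

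The two substitutions send $1-z'/z''$ to
$$\frac{x''-x'}{1+x''}\qquad\text{and}\qquad\frac{x''-x'}{1-x'}$$
respectively. Apply this to every factor of $L_{\gamma_1,\gamma_2}$. Under $h^+$ the factor $1+x''_{j,\beta}$ acquires the exponent $\sum_i(\delta_{ij}-a_{ij})\gamma_1^i=\chi(\gamma_1,e_j)$. Under $h^-$ the factor $1-x'_{i,\alpha}$ acquires the exponent $\chi(e_i,\gamma_2)$. Thus
\begin{align*}
h^+(L_{\gamma_1,\gamma_2})&=k_{\gamma_1,\gamma_2}\prod_jc_j^+(x'')^{\chi(\gamma_1,e_j)},\\
h^-(L_{\gamma_1,\gamma_2})&=k_{\gamma_1,\gamma_2}\prod_ic_i^-(x')^{\chi(e_i,\gamma_2)}.
\end{align*}
The substitutions commute with $S_\gamma$, so Theorem \ref{shuffle} gives
\[
h^+(f_1\cdot f_2)=h^+(f_1)\cdot\sigma_{\gamma_1}(h^+(f_2)),\qquad h^-(f_1\cdot f_2)=\rho_{\gamma_2}(h^-(f_1))\cdot h^-(f_2).\qedhere
\]
\end{proof}

\subsection{Case of a symmetric quiver}
If $a_{ij}=a_{ji}$ one can form the unit
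$$\eta_\gamma=\prod\Bigl(\frac{x_{j,\beta}-x_{i,\alpha}}{e^{x_{j,\beta}}-e^{x_{i,\alpha}}}\Bigr)^{a_{ij}-\delta_{ij}}\in\hH_{\QQ,\gamma},$$
where the product is over unordered pairs of distinct indices $(i,\alpha)$, $(j,\beta)$. The homomorphism $h^\sigma$ of \cite[\S6]{LSV} is $f\mapsto\eta_\gamma\ch(f)$. Its target is the twist of $\hH_\QQ$ by the automorphisms $f\mapsto e^{l(\tau,V)}f$, where
\begin{equation}\label{l}
l(\tau,V)=\sum_j\chi(\tau,e_j)c_1(V_j).
\end{equation}

\begin{proposition}\label{recover}
Let $Q$ be symmetric. Then $\Phi(f)=\eta_\gamma f(e^x-1)$ is an automorphism of the Hall algebra $\hH_\QQ$. It conjugates $\sigma_\tau$ to multiplication by $e^{l(\tau,V)}$, and $\Phi(h^+(f))=\eta_\gamma\ch(f)$.
\end{proposition}

\begin{proof}
The map $\Phi$ is bijective. Sorting the pairs of variables according to whether they lie in $x'$, in $x''$, or one in each, we find
$$\eta_{\gamma_1+\gamma_2}\,k_{\gamma_1,\gamma_2}(e^{x'}-1,e^{x''}-1)=\eta_{\gamma_1}(x')\eta_{\gamma_2}(x'')k_{\gamma_1,\gamma_2}(x',x'').$$
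Since $\eta_{\gamma_1+\gamma_2}$ is symmetric, $\Phi$ respects the Hall product. The other claims hold because $1+x$ is replaced by $e^x$.
\end{proof}

\subsection{Semistable representations}
Fix $\theta\in\QQ^I$ and define the slope of $\gamma\neq0$ by $\mu(\gamma)=\sum\theta^i\gamma^i/\sum\gamma^i$. Let $M^{ss}_\gamma\subset M_\gamma$ be the open set of representations having no subrepresentation of greater slope, and put
$$\cH^{ss}_\gamma=H^\bullet_{G_\gamma}(M^{ss}_\gamma,\ZZ),\qquad\cR^{ss}_\gamma=K_0^{G_\gamma}(M^{ss}_\gamma).$$
Let $\cH^{ss}$ and $\cR^{ss}$ be the sums of these groups over $\gamma=0$ and all $\gamma$ of one fixed slope. An extension of two representations of equal slope is semistable if and only if both are. So \eqref{corr} makes $\cH^{ss}$ and $\cR^{ss}$ into algebras, and restriction to the semistable loci respects the products.

\begin{theorem}\label{semistable}
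The maps $h^\pm$ descend to ring isomorphisms $\cR^{ss}_\gamma\simeq\cH^{ss}_\gamma[1/c^\pm]$. These give isomorphisms of Hall algebras
$$\cR^{ss}\simeq(\cH^{ss}[1/c^+])^\sigma,\qquad\cR^{ss}\simeq{}^\rho(\cH^{ss}[1/c^-]).$$
\end{theorem}

\begin{proof}
For $E=\cR$, $\cH$ or $\cH^\pm$ put
$$J_\gamma(E)=\sum_{\gamma_1+\gamma_2=\gamma,\ \mu(\gamma_1)>\mu(\gamma_2)}E_{\gamma_1}\cdot E_{\gamma_2}.$$
By Lemma \ref{taut} below, $\cR^{ss}_\gamma=\cR_\gamma/J_\gamma(\cR)$ and $\cH^{ss}_\gamma=\cH_\gamma/J_\gamma(\cH)$ as rings. Twisting does not change the subgroups $E_{\gamma_1}\cdot E_{\gamma_2}$, so Theorem \ref{main} gives $h^\pm(J_\gamma(\cR))=J_\gamma(\cH^\pm)$. By \eqref{loc} this equals $J_\gamma(\cH)[1/c^\pm]$, which proves the first assertion. The second follows from Theorem \ref{main}, because the restriction maps are surjective and respect Hall products.
\end{proof}

The analogue of the next lemma for rational Chow rings is due to Franzen and Reineke \cite{FR}. The K-theoretic statement is close to the wall-crossing theorem of \cite{Pa2}. We need integer coefficients, and give a proof by the method of Atiyah and Bott \cite{AB}.

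\begin{lemma}\label{taut}
For $E=\cH$ and $E=\cR$ the restriction $E_\gamma\to E^{ss}_\gamma$ is surjective with kernel $J_\gamma(E)$.
\end{lemma}

\begin{proof}
Write $G=G_\gamma$, and let $E(X)$ denote $H^\bullet_G(X,\ZZ)$ or $K_0^G(X)$. If $\mu(\gamma_1)>\mu(\gamma_2)$, the image of $\pi$ does not meet $M_\gamma^{ss}$. Hence $J_\gamma(E)$ lies in the kernel.

We use the Harder--Narasimhan stratification \cite[\S3]{Re}. Put $\Sigma_0=M_\gamma^{ss}$ and number the nonempty unstable strata $\Sigma_1,\dots,\Sigma_N$ so that each $U_k=\Sigma_0\cup\dots\cup\Sigma_k$ is open. Fix $k\geq1$ and let $(\gamma_1,\dots,\gamma_r)$ be the type of $\Sigma_k$, so that $r\geq2$ and the slopes strictly decrease. Let $P\subset G$ and $F\subset M_\gamma$ consist of the elements preserving a fixed flag of this type, and let $F^{ss}\subset F$ be the open set where all the subquotients are semistable. The proper map $q:G\times_PF\to M_\gamma$ restricts to an isomorphism $G\times_PF^{ss}\simeq\Sigma_k$. Since $\Sigma_k$ is closed in $U_k$, the set $G\times_PF^{ss}$ is open and closed in the irreducible variety $q^{-1}(U_k)$. Thus
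\begin{equation}\label{preimage}
q^{-1}(U_k)=G\times_PF^{ss}\simeq\Sigma_k .
\end{equation}

We claim that the restriction maps
\begin{equation}\label{restr}
E(U_k)\to E(U_{k-1}),\qquad E_{\gamma_1}\otimes\dots\otimes E_{\gamma_r}=E(G\times_PF)\to E(\Sigma_k)
\end{equation}
are surjective. In K-theory this holds because both are restrictions from a smooth variety to an open subset.

In cohomology we first take coefficients in $\mathbb F_p$. The equivariant cohomology of $\Sigma_k$ is that of $\prod_sM^{ss}_{\gamma_s}$ with respect to $\prod_sG_{\gamma_s}$. The torus of scalars $(\CC^*)^r$ acts trivially on this product. Over it the normal bundle of $\Sigma_k$ is a quotient of $M_\gamma/F$. Its weights are therefore differences of two distinct coordinate characters, and are primitive. By \cite[Proposition 13.4]{AB} the equivariant Euler class of such a bundle is not a zero divisor modulo any prime. So the Gysin map of $\Sigma_k\subset U_k$ is injective, and the first map in \eqref{restr} is surjective. This holds for all $k$ and all dimension vectors, so the second map is surjective by the K\"unneth formula.

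In particular none of the spaces in \eqref{restr} has odd equivariant cohomology modulo any $p$. Their integral cohomology is finitely generated in each degree. Hence it is free and reduces to the cohomology modulo $p$. Surjectivity modulo all primes now proves the claim over $\ZZ$.

The claim shows that $E_\gamma\to E_\gamma^{ss}$ is surjective. Suppose that $f\in E_\gamma$ vanishes on $U_{k-1}$. Then $f|_{U_k}$ is the direct image of a class on $\Sigma_k$, which lifts to some $g\in E(G\times_PF)$. By \eqref{preimage} the class $f-q_*g$ vanishes on $U_k$, and $q_*g\in E_{\gamma_1}\cdot\ldots\cdot E_{\gamma_r}\subset J_\gamma(E)$. By induction on $k$, every class vanishing on $U_0$ lies in $J_\gamma(E)$.
\end{proof}

\section{Case of a torus action}

Let a torus $T$ scale each arrow $a$ by a character $q_a$, and put $t_a=c_1(q_a)$. Let $\sS$ be the completion of $H^\bullet_T(pt,\QQ)$, a power series ring. We denote by $\cR_T$ the $T$-equivariant KHA and by $\hH_T=\bigoplus_\gamma\sS[[x_{i,\alpha}]]^{S_\gamma}$ the completed $T$-equivariant CoHA. Theorem \ref{shuffle} remains valid, with the factors belonging to an arrow $a:i\to j$ replaced by
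$$x''_{j,\beta}-x'_{i,\alpha}+t_a\qquad\text{and}\qquad1-q_a^{-1}z'_{i,\alpha}/z''_{j,\beta}.$$
The relative tangent class of $\pi$ is the pullback of
$$\Theta(V',V'')=\sum_{i\in I}(V_i')^*\otimes V_i''-\sum_{a:i\to j}q_a\,(V_i')^*\otimes V_j'' .$$
The Riemann--Roch theorem, or a comparison of the two product formulas, gives
\begin{equation}\label{RR}
\ch(f_1\cdot f_2)=\pi_*p^*\bigl(\td(\Theta(V',V''))\,\ch(f_1)\boxtimes\ch(f_2)\bigr).
\end{equation}

The action is \emph{inner} if there are characters $\lambda_i$ of $T$ with $q_a=\lambda_i/\lambda_j$ for all $a:i\to j$. Equivalently, the signed sum of the $t_a$ along every closed walk in the underlying graph is zero. The action is \emph{symmetric} if for all $i,j$ the multisets $\{t_a\}_{a:i\to j}$ and $\{-t_b\}_{b:j\to i}$ coincide. A single loop of nonzero weight is neither inner nor symmetric.

In this section and the next, $\sigma$ denotes an arbitrary twisting system.

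\begin{definition}\label{subst}
A graded ring homomorphism $h:\cR_T\to\hH_T^\sigma$ is of \emph{substitution type} if in degree $\gamma$ it is a substitution $q\mapsto h(q)$, $z_{i,\alpha}\mapsto\phi_i(x_{i,\alpha})$ followed by multiplication by a unit $\eta_\gamma$. Here $q$ runs over the characters of $T$, the series $\phi_i\in\sS[[x]]$ do not depend on $\gamma$, and $h(q)\equiv1+c_1(q)$, $\phi_i\equiv1+x$ modulo terms of order at least two.
\end{definition}

The map $h^+$ and the map $h^\sigma$ of \cite{LSV} are of this type.

\begin{theorem}\label{torus}
Let $Q$ be connected. There is a homomorphism of substitution type from $\cR_T$ to some Zhang twist of $\hH_T$ if and only if the action of $T$ is inner or symmetric.
\end{theorem}

\begin{proof}
Suppose that the action is inner. Put $u_i=c_1(\lambda_i)$ and take $h(q)=e^{c_1(q)}$, $\phi_i=e^{u_i}(1+x-u_i)$ and $\eta_\gamma=1$. For $a:i\to j$ the factor $1-q_a^{-1}z'/z''$ becomes $(x''-x'+t_a)/(1+x''-u_j)$. So the proof of Theorem \ref{main} applies, with $c_j^+$ replaced by $\prod_\beta(1+x_{j,\beta}-u_j)$.

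Suppose that the action is symmetric. We use a square root as in \cite{KuS}. Write $\td=e^{c_1/2}\hat A$, where the multiplicative class $\hat A$ is invariant under duality. With $l$ as in \eqref{l}, put
$$\eta_\gamma=\hat A(\Theta(V,V))^{-1/2}e^{l(\gamma,V)/2},\qquad t(\tau,\gamma)=\sum_{a:i\to j}t_a\tau^i\gamma^j .$$
By symmetry $\Theta(V'',V')$ is dual to $\Theta(V',V'')$, and
$$c_1(\Theta(V',V''))=l(\gamma_1,V'')-l(\gamma_2,V')-t(\gamma_1,\gamma_2).$$
Therefore
$$\eta_{\gamma_1+\gamma_2}\td(\Theta(V',V''))=\eta_{\gamma_1}(x')\eta_{\gamma_2}(x'')e^{l(\gamma_1,V'')-t(\gamma_1,\gamma_2)/2}.$$
By \eqref{RR}, $\eta_\gamma\ch$ is a homomorphism to the twist by the automorphisms $\sigma_\tau$ which multiply $\hH_{T,\gamma}$ by $e^{l(\tau,V)-t(\tau,\gamma)/2}$.

\medskip

Conversely, let $h$ be of substitution type, and assume that the action is not inner. Fix $i,j\in I$, possibly equal, with variables $x$ and $y$. Let $k_{ij}(x,y)$ be the equivariant version of $k_{e_i,e_j}$, and let $L_{ij}(x,y)$ be that of $L_{e_i,e_j}$ after the substitution. Put
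$$D(x,y)=\eta_{e_i+e_j}L_{ij}-\eta_{e_i}(x)\,\sigma_{e_i}(\eta_{e_j})(y)\,k_{ij}.$$
Consider the equation $h(f\cdot g)=h(f)\bullet h(g)$ for $f=z^n\in\cR_{T,e_i}$ and $g=1\in\cR_{T,e_j}$. If $i\neq j$ it says that $D=0$. If $i=j$ it says that $\phi_i(x)^nD(x,y)+\phi_i(y)^nD(y,x)=0$, and the cases $n=0,1$ again give $D=0$. So
\begin{equation}\label{two}
\eta_{e_i+e_j}L_{ij}=\eta_{e_i}(x)\,\sigma_{e_i}(\eta_{e_j})(y)\,k_{ij}.
\end{equation}

For $i=j$ the denominators $1-\phi_i(x)/\phi_i(y)$ and $y-x$ differ by a unit, so they can be cleared from \eqref{two}. Now put $y=x-t_a$ for an arrow $a:i\to j$. The right side vanishes, hence so does the factor of $L_{ij}$ belonging to some arrow $b:i\to j$. The linear term of that factor is $t_b-t_a$. Thus $q_b=q_a$ and
\begin{equation}\label{arrow}
\phi_i(x)=h(q_a)\phi_j(x-t_a).
\end{equation}
The logarithmic derivatives $\ell_i=\phi_i'/\phi_i$ therefore satisfy $\ell_i(x)=\ell_j(x-t_a)$.

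Going around a closed walk of total weight $t\neq0$ we get $\ell_i(x+t)=\ell_i(x)$ for some $i$. Then $\ell_i(x)-\ell_i(0)$ is divisible by the infinitely many primes $x-nt$ of the factorial ring $\sS[[x]]$, so it is zero. Since $Q$ is connected, all the $\ell_j$ equal one element $\lambda\in\sS$, which has constant term $1$. Hence $\phi_j=\phi_j(0)e^{\lambda x}$. Put $u=y-x$ and $\kappa(u)=(1-e^{-u})/u$. By \eqref{arrow},
$$L_{ij}/k_{ij}=\lambda^{a_{ij}-\delta_{ij}}\kappa(\lambda u)^{-\delta_{ij}}\prod_{a:i\to j}\kappa(\lambda(u+t_a)).$$

Divide \eqref{two} by the same equation with $(i,x)$ and $(j,y)$ exchanged. The unit $\eta_{e_i+e_j}$ cancels, so the quotient of $(L_{ij}/k_{ij})(x,y)$ by $(L_{ji}/k_{ji})(y,x)$ is a series in $x$ times a series in $y$. Applying $\partial_x\partial_y\log$ we obtain
$$\sum_{a:i\to j}\omega(\lambda(u+t_a))=\sum_{b:j\to i}\omega(\lambda(u-t_b)),$$
where
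$$\omega(u)=(\log\kappa)''(u)=\sum_{n\geq1}\frac{B_{2n}}{2n\,(2n-2)!}u^{2n-2}$$
is an even series. Multiplying all the linear coordinates of $\sS[[u]]$ by $\lambda$ defines a ring automorphism, so the same identity holds with $\lambda=1$. The Bernoulli numbers $B_{2n}$ are nonzero. Taking homogeneous components gives $\sum_a(u+t_a)^{2n}=\sum_b(u-t_b)^{2n}$ for all $n\geq0$. Hence the multisets $\{t_a\}$ and $\{-t_b\}$ have the same power sums, and the action is symmetric.
\end{proof}

For quivers without short cycles no assumption on the form of $h$ is needed.

\begin{proposition}\label{rigid}
Let $Q$ be connected, with at least one arrow and without loops or oriented $2$-cycles. Let $h:\cR_T\to\hH_T^\sigma$ be a graded ring homomorphism which is nonzero in every degree $e_i$. Then the action of $T$ is inner. Moreover, there are fractional linear transformations $\psi_i$ over the fraction field of $\sS$ such that $h(zf)=\psi_i(x)h(f)$ for all $f\in\cR_{T,e_i}$. If $T$ is trivial, the $\psi_i$ are all equal.
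\end{proposition}

\begin{proof}
Let $F$ be the fraction field of $\sS$. Suppose that $n=a_{ij}>0$, so that $i\neq j$ and $a_{ji}=0$. We use the variables $z,x$ at $i$ and $w,y$ at $j$. Write $\prod_{a:i\to j}(1-q_a^{-1}X)=\sum_k\beta_kX^k$. For $f\in\cR_{T,e_i}$ and $g\in\cR_{T,e_j}$ the product formula gives
$$f\cdot g=\sum_{k=0}^n\beta_k\,(w^{-k}g)\cdot(z^kf).$$
Applying $h$ we obtain an identity in $F[[x]]\otimes_FF[[y]]\subset F[[x,y]]$. It is the identity \eqref{tensor} of Lemma \ref{rank} below, with $\epsilon_k=h(\beta_k)$, with $A=h$ and $A'=\sigma_{e_j}h$ in degree $e_i$, and with $B=h$ and $B'=\sigma_{e_i}h$ in degree $e_j$.

The lemma, applied to $X=F((x))$ and $Y=F((y))$, provides $\psi_i$ and $\psi_j$. The equation $h(zf)=\psi_ih(f)$ shows that $\psi_i$ does not depend on the neighbour of $i$ that was used. Putting $y=x-t_a$ in \eqref{kernel} gives $\psi_i(x)=h(q_b)\psi_j(x-t_a)$ for some $b:i\to j$. For trivial $T$ this says that $\psi_i=\psi_j$.

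In general it says that the zero of $\psi_i$ in $F\cup\{\infty\}$ is the zero of $\psi_j$ translated by $t_a$, and likewise for the poles. As $Q$ is connected, either all the zeros or all the poles are finite. So there are $u_i\in F$ with $t_a=u_i-u_j$ for all $a:i\to j$, and every closed walk has weight zero.
\end{proof}

\begin{lemma}\label{rank}
Let $F$ be a field of characteristic zero, and let $X$ and $Y$ be vector spaces over $F(x)$ and $F(y)$. Let $\zeta=\prod_{a=1}^n(y-x+t_a)$ with $n\geq1$ and $t_a\in F$, and let $\epsilon_0,\dots,\epsilon_n\in F$. Let $A,A'$ be nonzero additive maps from a $\ZZ[z^{\pm1}]$-module to $X$, and let $B,B'$ be nonzero additive maps from a $\ZZ[w^{\pm1}]$-module to $Y$. Suppose that for all $f,g$
\begin{equation}\label{tensor}
\zeta\,\bigl(A(f)\otimes B'(g)\bigr)=\sum_{k=0}^n\epsilon_k\,A'(z^kf)\otimes B(w^{-k}g)\quad\text{in }X\otimes_FY .
\end{equation}
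Then $A(zf)=\psi(x)A(f)$ and $B(wg)=\tilde\psi(y)B(g)$ for rational functions $\psi,\tilde\psi$ of degree one. For some nonzero polynomials $r_0,s_0$ one has
\begin{equation}\label{kernel}
\zeta=r_0(x)s_0(y)\sum_{k=0}^n\epsilon_k\bigl(\psi(x)/\tilde\psi(y)\bigr)^k .
\end{equation}
\end{lemma}

\begin{proof}
Let $P_n$ be the space of polynomials of degree at most $n$. Taylor's formula $\zeta=\sum_k\frac{(-x)^k}{k!}\partial_y^k\zeta(0,y)$ shows that $\zeta\in P_n\otimes P_n$ has rank $n+1$.

Choose $f_0,g_0$ with $A(f_0)\neq0$ and $B'(g_0)\neq0$. For these, the left side of \eqref{tensor} is a tensor of rank $n+1$ whose second factors span $P_nB'(g_0)$. The right side has only $n+1$ terms. Hence all $\epsilon_k$ are nonzero, and $B(w^{-k}g_0)=s_k(y)B'(g_0)$ for a basis $s_0,\dots,s_n$ of $P_n$. Define another basis $r_0,\dots,r_n$ by $\zeta=\sum_k\epsilon_kr_k(x)s_k(y)$.

Comparing coefficients in \eqref{tensor}, first for $g=g_0$ and then for $f=f_0$, we get
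$$A'(z^kf)=r_kA(f),\qquad B(w^{-k}g)=s_kB'(g)\qquad\text{for all }f,g\text{ and }0\leq k\leq n.$$
Together with the case $k=0$ this gives $A(z^kf)=(r_k/r_0)A(f)$ and $B(w^{-k}g)=(s_k/s_0)B(g)$. Put $\psi=r_1/r_0$ and $\tilde\psi=s_0/s_1$. Then $r_k=r_0\psi^k$ and $s_k=s_0\tilde\psi^{-k}$, which proves \eqref{kernel}. The function $\psi$ is not constant, and $n\deg\psi=\deg(r_n/r_0)\leq n$. So $\psi$ has degree one, and similarly for $\tilde\psi$.
\end{proof}

\section{Case of a quiver with potential}

\subsection{The algebras and the Chern character}
Let $W$ be a $T$-invariant potential on an arbitrary quiver $Q$. As in \cite{Pa2,KuS} we assume that the functions $\tr W$ on the spaces $M_\gamma$ have no nonzero critical value. Let $X_\gamma\subset M_\gamma$ be the (derived) zero fibre. All sheaves and cohomology groups below are $T\times G_\gamma$-equivariant, and cohomology has rational coefficients.

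The component $\cR^W_\gamma$ of the KHA is the Grothendieck group of the singularity category of $X_\gamma$ \cite{Pa2}. It is the quotient of the K-theory of $M_\gamma$ with supports in $X_\gamma$ by the classes of perfect complexes on $X_\gamma$. The component $\cH^W_\gamma$ of the CoHA is the cohomology of the sheaf of vanishing cycles $(R\Gamma_{\{\operatorname{Re}\tr W\leq0\}}\QQ)|_{X_\gamma}$ \cite{KS,Da}. We write $\hH^W_\gamma$ for the product of its graded pieces. Both Hall products are $\pi_*p^*$ applied to the Thom--Sebastiani product. In both theories the latter is the exterior product followed by enlarging the supports.

We recall the Chern character $\ch:\cR^W_\gamma\to\hH^W_\gamma$ (cf.\ \cite{PT,KuS}). Take the localized Chern character \cite{BFM,Iv}, with values in cohomology with supports in $X_\gamma$. Then enlarge the support to $\{\operatorname{Re}\tr W\leq0\}$ and restrict to $X_\gamma$. A perfect complex $E$ on $X_\gamma$ is sent to $\ch(E)$ times the image of $\cO_{X_\gamma}$. That image is pulled back from the cohomology of $\CC$ with supports in a closed half-plane, which vanishes. So the map is defined on $\cR_\gamma^W$.

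The localized Chern character is multiplicative, commutes with pullback, and satisfies the Riemann--Roch formula for proper maps of smooth varieties (\cite{BFM,Iv}; see \cite{EG} for the passage to quotient stacks). Enlarging supports commutes with exterior products, with $p^*$ and with $\pi_*$. Hence \eqref{RR} holds for $f_1,f_2\in\cR^W$.

\subsection{The extended CoHA}
Let $\Lambda=\QQ[\xi_{i,k}]_{i\in I,\,k\geq0}$ with $\deg\xi_{i,k}=2k$. The class $\ch_k(V_i)$ is additive in exact sequences, so multiplication by it is a derivation of $\cH^W$. We can thus form the smash product $\cH^W\otimes\Lambda$, in which $[\xi_{i,k},f]=\ch_k(V_i)f$. Extensions of this kind are standard, see for example \cite{YZ}. Completing in each degree $\gamma$ with respect to the cohomological grading gives the \emph{extended CoHA} $\hH^{W,\mathrm{ext}}$.

It is convenient to regard $\xi_{i,k}$ as $\ch_k(P_i)$ for a formal collection of bundles $P=(P_i)$. Elements of $\hH^{W,\mathrm{ext}}$ are then expressions $f(P)$, and their product is
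\begin{equation}\label{smash}
f_1(P)\cdot f_2(P)=\pi_*p^*\bigl(f_1(V''+P)\boxtimes f_2(P)\bigr).
\end{equation}
The Todd class is the exponential of a linear combination of the $\ch_k$ with $k\geq1$. So $\td(\Theta(V,P))$ is a well defined invertible series in the tautological classes and the $\xi_{i,k}$.

The idea of correcting a comparison map by a series in such commuting generators is due to Gautam and Toledano Laredo \cite{GTL}, who used it for quantum loop algebras and Yangians.

\begin{theorem}\label{potential}
For every $Q$, $W$ and $T$ the map
$$h:\cR^W\to\hH^{W,\mathrm{ext}},\qquad h(f)=\td(\Theta(V,P))\ch(f),$$
is a homomorphism of graded algebras. Its kernel is the kernel of $\ch$.
\end{theorem}

\begin{proof}
Since $\Theta$ is additive in each argument,
$$\Theta(V',V''+P)+\Theta(V'',P)=\Theta(V'+V'',P)+\Theta(V',V'').$$
We have $p^*(V'+V'')=\pi^*V$ in K-theory. So \eqref{smash} and the projection formula give
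$$h(f_1)\cdot h(f_2)=\td(\Theta(V,P))\,\pi_*p^*\bigl(\td(\Theta(V',V''))\ch(f_1)\boxtimes\ch(f_2)\bigr).$$
By \eqref{RR} this is $h(f_1\cdot f_2)$. The last assertion holds because the Todd class is invertible.
\end{proof}

\begin{remark}
The Zhang twist by the automorphisms $e^{l(\tau,V)}$ embeds in $\hH^{W,\mathrm{ext}}$ via $f\mapsto e^{l(\gamma,P)}f$ for $f$ of degree $\gamma$. So for symmetric quivers, as in \cite{LSV,KuS}, the generators $\xi_{i,k}$ with $k\geq2$ can be avoided.
\end{remark}

\subsection{A potential for which no Zhang twist suffices}
Now let $T$ be trivial. Take the quiver with six vertices $0,1,2,0',1',2'$ and the following arrows:
$$u_k:0\to1,\quad v_k:1\to2,\quad d_k:2\to0,\quad u_k^*:1\to0,\quad v_k^*:2\to1\qquad(k=1,2,3),$$
a loop $r$ at $0$, a loop $s$ at $1$, and one arrow $i'\to i$ for $i=0,1,2$. Put
$$W=\sum_{\nu\in S_3}\operatorname{sgn}(\nu)\,d_{\nu(3)}v_{\nu(2)}u_{\nu(1)}+\sum_kru_k^*u_k-r+\sum_ksv_k^*v_k-s .$$
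It is homogeneous and linear in $d,r,s$, so $\tr W$ has no nonzero critical value.

\begin{theorem}\label{counter}
For this quiver with potential, every graded ring homomorphism from $\cR^W$ to a Zhang twist of $\hH^W$ annihilates an element whose Chern character is nonzero. In particular no such homomorphism is injective.
\end{theorem}

\begin{proof}
Let $\gamma=e_0+e_1+e_2$ and let $z_i$ be the class of the line bundle $V_i$. Let $Z\subset X_\gamma$ be the subvariety on which the coefficients of $d,r,s$ in $\tr W$ vanish:
$$u\wedge v=0,\qquad\textstyle\sum_ku_k^*u_k=1,\qquad\sum_kv_k^*v_k=1 .$$
It is an affine bundle over the variety of pairs $(u,v)$ of nonzero proportional vectors in $\CC^3$, and in particular it is smooth. The quotient of this variety of pairs by $G_\gamma$ is $\mathbb P^2\times B\CC^*$, with $V_i=\cO(i)\boxtimes V_0$. So the class $g_0=[\cO_Z]\in\cR^W_\gamma$ satisfies
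\begin{equation}\label{relations}
(z_1-z_0)^3g_0=0,\qquad(z_0z_2-z_1^2)g_0=0 .
\end{equation}

By dimensional reduction \cite[Theorem A.1]{Da}, applied to the linear variables $d,r,s$, enlarging supports identifies the cohomology of $M_\gamma$ with supports in $Z$ with $\cH^W_\gamma$. By the Thom isomorphism,
$$\hH^W_\gamma\simeq\QQ[[y]][\varepsilon]/(\varepsilon^3),$$
where $c_1(V_i)$ acts as $y_i=y+i\varepsilon$ and $\ch(g_0)$ is a unit. In particular $(z_1-z_0)^2g_0$ has nonzero Chern character. We embed $\hH^W_\gamma$ in the local ring $Y=\QQ((y))[\varepsilon]/(\varepsilon^3)$, which is a vector space over each of the fields $\QQ(y_i)$.

Suppose that $h:\cR^W\to(\hH^W)^\sigma$ annihilates no element with nonzero Chern character. Fix $i\in\{0,1,2\}$. In degree $e_{i'}$ the two algebras are $\ZZ[z^{\pm1}]$ and $\QQ[[x]]$. The stack in degree $e_{i'}+\gamma$ is the total space of the line bundle $V_{i'}^*\otimes V_i$ over $B\CC^*\times M_\gamma/G_\gamma$, and the potential comes from the base. Hence $\hH^W_{e_{i'}+\gamma}=\hH^W_\gamma[[x]]$, which contains $\QQ[[x]]\otimes_\QQ\hH^W_\gamma$.

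For $f$ of degree $e_{i'}$ and $g$ of degree $\gamma$, the product $g\cdot f$ is the pullback of $f\boxtimes g$ to this total space, while $f\cdot g$ is its direct image under the zero section. In $\hH^W$ this means that $g\cdot f=f\otimes g$ and $f\cdot g=(y_i-x)(f\otimes g)$. In $\cR^W$ the Koszul resolution gives
$$f\cdot g=g\cdot f-(z_i^{-1}g)\cdot(zf).$$
Applying $h$ to this relation we obtain
$$(y_i-x)\bigl(h(f)\otimes\sigma_{e_{i'}}h(g)\bigr)=\sigma_\gamma h(f)\otimes h(g)-\sigma_\gamma h(zf)\otimes h(z_i^{-1}g).$$
By assumption $h$ is nonzero in the degrees $e_{i'}$ and $\gamma$. Lemma \ref{rank} with $n=1$ yields rational functions $\psi_i$ of degree one such that
$$h(z_ig)=\psi_i(y+i\varepsilon)h(g)\qquad\text{for all }g\in\cR_\gamma^W,\ i=0,1,2.$$

Put $b=h(g_0)$ and $\delta=\psi_1(y+\varepsilon)-\psi_0(y)\in Y$. Then $\delta^3b=0$ by \eqref{relations}, and $\delta^2b\neq0$ by assumption. So $\delta$ lies in the maximal ideal $(\varepsilon)$ and $b$ does not. Thus $b$ is a unit, and the second relation in \eqref{relations} gives
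$$\psi_0(y)\psi_2(y+2\varepsilon)=\psi_1(y+\varepsilon)^2\quad\text{in }Y .$$
Divide by the value at $\varepsilon=0$ and take logarithms. With $\ell_i=\psi_i'/\psi_i$ we get
$$2\varepsilon\ell_2+2\varepsilon^2\ell_2'=2\varepsilon\ell_1+\varepsilon^2\ell_1' .$$
Hence $\ell_2=\ell_1$ and $\ell_1'=0$. But a nonconstant rational function has a finite zero or pole, at which its logarithmic derivative has a pole. This is a contradiction.
\end{proof}

\section{Equivalences of module categories}

We return to an arbitrary quiver without potential or torus, and to integer coefficients. Let $A$ be one of $\cH$, $\cH^-$, $\hH$, $\cR$. Denote by $A_\gamma^{\geq n}$ the set of elements of $A_\gamma$ vanishing to order at least $n$ at $x=0$, or at $z=1$ in the case of $\cR$. By Theorem \ref{shuffle},
\begin{equation}\label{cont}
A_{\gamma_1}^{\geq n_1}\cdot A_{\gamma_2}^{\geq n_2}\subset A_{\gamma_1+\gamma_2}^{\geq n_1+n_2-\chi(\gamma_1,\gamma_2)}.
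\end{equation}

\begin{definition}
A $\ZZ^I$-graded left $A$-module $M$ is \emph{locally finite} if for every homogeneous $m\in M$ and every $\gamma$ one has $A_\gamma^{\geq n}m=0$ for $n\gg0$. These modules form a full subcategory $A\Mod_{lf}\subset A\Mod$.
\end{definition}

By \eqref{cont} it suffices to check the condition on generators. So this is the notion of \cite[\S7]{LSV}, taken over $\ZZ$.

\begin{corollary}\label{modules}
For every quiver there is an equivalence $\cR\Mod\simeq\cH^-\Mod$ between the categories of all graded modules. It induces equivalences
$$\cR\Mod_{lf}\simeq\cH^-\Mod_{lf}\simeq\hH\Mod_{lf}\simeq\cH\Mod_{lf}.$$
An element $f\in\cR_\gamma$ acts on $m\in M_\tau$ by $\rho_\tau(h^-(f))m$.
\end{corollary}

\begin{proof}
The first assertion and the formula follow from Theorem \ref{main} and \S\ref{zhang}. The equivalence preserves local finiteness, because $h^-$ and $\rho_\tau$ preserve orders of vanishing.

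Let $A$ be $\cH$ or $\cH^-$, so that $\hH_\gamma$ is the completion of $A_\gamma$. If $M$ is a locally finite $A$-module with the discrete topology, then each map $a\mapsto am$ extends uniquely to a continuous map $\hH_\gamma\to M$. For fixed $m$ the expressions $a(bm)$ and $(a\cdot b)m$ are locally constant in $(a,b)$, the second by \eqref{cont}. They agree on a dense subset, hence everywhere. So $M$ is a locally finite $\hH$-module in a unique way, and $A$-linear maps between such modules are $\hH$-linear by continuity.
\end{proof}

\section{Example: K-theory and integral cohomology of quiver moduli}

\subsection{Fine moduli}
Assume that $\gcd(\gamma^i)_{i\in I}=1$ and that every semistable representation of dimension $\gamma$ is stable. Then $G_\gamma/\CC^*$ acts freely on $M^{ss}_\gamma$, and the quotient $\cM$ is a smooth quasi-projective variety.

\begin{proposition}\label{fine}
There is a ring isomorphism $K_0(\cM)\simeq H^\bullet(\cM,\ZZ)$.
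\end{proposition}

\begin{proof}
Choose integers $n_i$ with $\sum n_i\gamma^i=1$. The scalars act with weight one on the line bundle $u=\bigotimes_i\det(V_i)^{n_i}$. So $u$ identifies the stack $M^{ss}_\gamma/G_\gamma$ with $\cM\times B\CC^*$, and $V_i=U_i\boxtimes u$ for bundles $U_i$ on $\cM$. Put $H=H^\bullet(\cM,\ZZ)$ and $s=1+c_1(u)$. Then
$$\cR_\gamma^{ss}=K_0(\cM)[u^{\pm1}],\qquad\cH_\gamma^{ss}=H[s].$$
Modulo the nilpotent ideal generated by $H^{>0}$ we have $c_i^+\equiv s^{\gamma^i}$. Hence $\cH^{ss}_\gamma[1/c^+]=H[s^{\pm1}]$, and $v=h^+(u)=\prod_i(c_i^+)^{n_i}$ is congruent to $s$. The $H$-algebra endomorphism $s\mapsto v$ of $H[s^{\pm1}]$ is the identity on the quotients of the finite filtration by the ideals $H^{\geq n}[s^{\pm1}]$, so it is an automorphism. Theorem \ref{semistable} now gives
\[
K_0(\cM)=\cR^{ss}_\gamma/(u-1)\simeq H[s^{\pm1}]/(v-1)\simeq H.\qedhere
\]
\end{proof}

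\subsection{Framed moduli}
Let $\cM_\gamma$ be the moduli space of representations of dimension $\gamma$ together with a vector at each vertex, such that these vectors generate the representation. For any quiver, the Hall correspondences make
$$\cR^{st}=\bigoplus_\gamma K_0(\cM_\gamma),\qquad\cH^{st}=\bigoplus_\gamma H^\bullet(\cM_\gamma,\ZZ)$$
into graded left modules over $\cR$ and $\cH$. The pullbacks $j^*:\cR\to\cR^{st}$ and $j^*:\cH\to\cH^{st}$ along $\cM_\gamma\to M_\gamma/G_\gamma$ are module homomorphisms. See \cite[\S8]{LSV}, where the construction uses neither symmetry nor rational coefficients.

\begin{proposition}\label{framed}
For every quiver the modules $\cR^{st}$ and $\cH^{st}$ are cyclic and locally finite, and they correspond to each other under Corollary \ref{modules}. The correspondence is given by ring isomorphisms $K_0(\cM_\gamma)\simeq H^\bullet(\cM_\gamma,\ZZ)$ induced by $h^-$.
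\end{proposition}

\begin{proof}
Add to $Q$ a vertex $*$ with one arrow to each $i\in I$, and take $\theta^*=1$ and $\theta^i=0$. A representation of dimension $(1,\gamma)$ is semistable exactly when it is generated by the line at $*$. So the semistable stack is $\cM_\gamma\times B\CC^*$, and Theorem \ref{semistable} gives
$$h^-:K_0(\cM_\gamma)[z_*^{\pm1}]\simeq H^\bullet(\cM_\gamma,\ZZ)[x_*][1/c^-].$$
This map sends $1-z_*^{-1}$ to $x_*$. Modulo $x_*$ the class $c^-$ is already invertible. Passing to the quotients we get a ring isomorphism $\bar h:K_0(\cM_\gamma)\simeq H^\bullet(\cM_\gamma,\ZZ)$ with $\bar hj^*=j^*h^-$. Both maps $j^*$ are surjective by Lemma \ref{taut}.

The cohomology of each $\cM_\gamma$ vanishes in large degrees. Hence $\cH^{st}$ is locally finite, and $j^*$ extends to a homomorphism of $\hH$-modules $\hH\to\cH^{st}$. For $f\in\cR_\gamma$ and $g\in\cR_\tau$ Theorem \ref{main} gives
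$$\bar h(f\cdot j^*g)=j^*h^-(f\cdot g)=\rho_\tau(h^-(f))\cdot j^*h^-(g)=\rho_\tau(h^-(f))\cdot\bar h(j^*g).$$
So $\bar h$ identifies $\cR^{st}$ with the locally finite $\cR$-module which Corollary \ref{modules} attaches to $\cH^{st}$.
\end{proof}

\end{document}
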